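\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{postulate}[1]{\par\medskip\noindent\textbf{Postulate #1.}\ \itshape}{\par\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Conservation of Presence and the Born Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arve derived the Born rule in Everett's quantum mechanics by postulating that $|\psi|^2$ gives the presence of a system in configuration space and that the time development is unitary. Here the square and the unitarity are both derived. The postulates are that 1) the presence in a region is determined, in an unspecified way, by the modulus of the wavefunction there; 2) the time development is linear and invertible and conserves the total presence. If the dynamics connects configuration space and produces diffraction anywhere, the presence is unique and quadratic everywhere. No norm, continuity, convexity or scaling law is assumed, and one fixed dynamics suffices. For Coulomb systems with all square integrable states admitted, the presence may even depend arbitrarily on the wavefunction near each point. For spinless distinguishable particles, conservation under a single unitary map at distance less than $\sqrt{2-\sqrt2}$ from a free propagator is then enough, and this constant is sharp. With continuity at the zero vector, additivity across one partition is enough exactly when the partition and the Hamiltonian are jointly irreducible.
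\end{abstract}

\section{Introduction}

When Everett \cite{everett} removed the collapse from quantum mechanics in 1957, he had to explain why branches should be weighed by their absolute squares. He showed that a weight which depends only on the norm of a branch, and which adds under orthogonal splitting, is the squared norm. Hilbert space is assumed from the outset, as it is in Gleason's theorem \cite{gleason}. Arve \cite{arve} asked for the physical reason behind that assumption and proposed two postulates in its place. His EQM 1 says that $|\psi|^2$ is the distribution of the system's \emph{presence} in configuration space. His EQM 2 says that the time development is linear and unitary. From these he obtained Hilbert space, the measurement postulates and, using the decision theory of Greaves and Myrvold \cite{gm}, the Born rule. The square in the conclusion is, however, the one that was put into EQM 1.

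Derivations that do produce the square usually draw on a large supply of operations. Deutsch \cite{deutsch}, Wallace \cite{wallace}, Zurek \cite{zurek}, and Sebens and Carroll \cite{sebens} compare an experiment with others in which branches are exchanged or divided into parts of equal amplitude. Saunders \cite{saunders} counts branches of equal norm. Short \cite{short} needs only three mild axioms, but he applies them to swaps, splittings and mergers of whole worlds. Lela \cite{lela} requires that every binary splitting of the squared norm, or a dense set of them, is available. An Everettian universe has one Hamiltonian, and it is not evident that this Hamiltonian supplies such operations.

Other arguments ask less of the dynamics but restrict the candidate weights. Lesovik \cite{lesovik} assumes unitarity and a probability that is a function of the amplitude. Aaronson \cite{aaronson} considers the powers $|\psi|^p$. Axelsson \cite{axelsson} reaches the same family from continuity and a scaling law, and selects $p=2$ by Lamperti's theorem \cite{lamperti}, whose proof rests on convexity. Holland \cite{holland} studies conserved currents that are functions of the state. The closest result for a fixed Hamiltonian is due to Goldstein and Struyve \cite{gs}. They prove that $|\psi|^2$ is the only density that is transported by the Bohmian flow and is, up to normalization, a differentiable function of position, $\psi$ and finitely many of its derivatives. Everett's theory has no such flow.

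What is missing is a derivation that uses only the actual time development and leaves the functional form of the weight open. This article gives one. Theorem \ref{t1} derives the square in EQM 1 and the unitarity in EQM 2. Theorems \ref{t2} and \ref{t3} weaken the locality assumption in two different directions.

\section{Postulates}\label{postulates}

Configuration space $X$, including any discrete labels, is a $\sigma$-finite measure space with element $dx$. A region is a measurable set $S$, and $1_S$ denotes multiplication by its indicator function. Functions that agree almost everywhere are identified, and $\hbar=1$. The postulates of conserved presence (CP) are the following.

\begin{postulate}{CP 1}
The states form a complex vector space $\D$ of measurable functions on $X$, and there is no region of positive measure on which they all vanish. If $\psi$ is a state, so is $e^{i\alpha}\psi$ for every real measurable function $\alpha$. Each state has a presence $\mu_\psi$, which is a finite non-negative measure on $X$, with $\mu_0=0$. If $|\psi|=|\phi|$ on $S$, then $\mu_\psi(S)=\mu_\phi(S)$.
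\end{postulate}

The total presence is written $m(\psi)=\mu_\psi(X)$. States are not normalized, since no norm is available yet. The rule $\psi\mapsto\mu_\psi$ may differ from place to place, and it need not be continuous, monotone or measurable.

\begin{postulate}{CP 2}
The time development is given by invertible linear maps $U_t$ of the space of states, and $m(U_t\psi)=m(\psi)$.
\end{postulate}

The index $t$ may run over all times or take a single value. Let $\D_S$ be the space of states that vanish outside $S$, and call $S$ \emph{isolated} if $U_t\D_S=\D_S$ for all $t$. The dynamics is \emph{connected} if every isolated region is null or has null complement. It is \emph{diffractive} if
\begin{equation}
[\,1_S,\;U_t^{-1}1_{S'}U_t\,]\neq0
\label{diff}
\end{equation}
for at least one choice of $S$, $S'$ and $t$. A dynamics that only carries amplitudes along trajectories is not diffractive.

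\begin{theorem}\label{t1}
Assume CP 1 and CP 2, with a connected and diffractive dynamics and with $m$ not identically zero. Then there is a measurable function $w$, $0<w<\infty$, such that
\begin{equation}
\mu_\psi(S)=\int_S|\psi|^2\,w\,dx
\label{square}
\end{equation}
for all states and regions. Every other presence for this dynamics is a constant multiple of $\mu$. The states are dense in $L^2(X,w\,dx)$, and each $U_t$ extends to a unitary operator on that space.
\end{theorem}

The function $w$ is the volume element, which the postulates had left open. Replacing $\psi$ by $\sqrt w\,\psi$ removes it and gives the density of EQM 1 and the unitarity of EQM 2. If the energy is bounded below, diffraction need not be assumed.

\begin{corollary}\label{c1}
Let $H$ be self-adjoint and bounded below on $L^2(X,dx)$, a space of dimension at least two. Let $\D\subset L^2(X,dx)$ be as in CP 1 and invariant under all $U_t=e^{-itH}$. The multiples of $|\psi|^2dx$ are the only presences obeying CP 1 and CP 2 if and only if the dynamics is connected.
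\end{corollary}

\subsection{Alternative postulates}

CP 1 excludes any dependence on phases and gradients. For ordinary matter this exclusion can itself be derived, provided that all square integrable wavefunctions are states.

Consider $N$ particles in mass-scaled coordinates, so that $H_0=-\frac12\nabla^2$ on $\mathbb R^{3N}$. Let $\HH$ consist of the functions in $L^2(\mathbb R^{3N};\mathbb C^r)$ with the required Bose or Fermi symmetry, where $r$ counts the internal components. Now $X$ is the quotient of $\mathbb R^{3N}$ by the permutations of identical particles, and regions are identified with permutation invariant Borel sets. Let $H=H_0+V$, where $V(x)$ is a measurable Hermitian matrix function that respects the exchange symmetry and satisfies
\begin{equation}
\|V(x)\|\le C_0+C_1\sum_\nu|y_\nu|^{-1}.
\label{coulomb}
\end{equation}
The sum is finite, and each $y_\nu\in\mathbb R^3$ is the separation between two particles or between a particle and a fixed centre.

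\begin{postulate}{CP 1$'$}
Every $\psi\in\HH$ has a finite non-negative Borel measure $\mu_\psi$ on $X$, with $\mu_0=0$. If $O$ is open and $\psi=\phi$ on $O$, then $\mu_\psi(O)=\mu_\phi(O)$.
\end{postulate}

This is the weak locality of Goldstein and Struyve \cite{gs}, stated for measures. It does not even require that the presence has a density.

\begin{theorem}\label{t2}
Assume CP 1$'$.

(a) If $m$ is conserved by $e^{-itH}$ for all $t$, then
\begin{equation}
\mu_\psi(S)=\int_S\psi^\dagger W\psi\,dx,
\label{matrix}
\end{equation}
where $W\ge0$ is a constant matrix that commutes with almost every $V(x)$. In particular, $\mu_\psi$ is a fixed multiple of $\sum_{j=1}^r|\psi_j|^2dx$ if $r=1$, or if only scalars commute with almost every $V(x)$.

(b) For spinless distinguishable particles, $\mu_\psi$ is a fixed multiple of $|\psi|^2dx$ as soon as $m$ is conserved by one unitary operator $U$ with
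\begin{equation}
\|U-e^{-i\tau H_0}\|<\sqrt{2-\sqrt2}
\label{near}
\end{equation}
for some $\tau>0$. Any one sufficiently short step $e^{-i\tau H}$ qualifies. The statement becomes false if $<$ is replaced by $\le$.
\end{theorem}

A non-scalar $W$ weighs conserved internal sectors against each other. Even then the presence is the absolute square of a solution of the same Schr\"odinger equation, namely $W^{1/2}\psi$.

One may also doubt that presence is defined for arbitrarily small regions. The last version uses an abstract Hilbert space and a family $\mathcal P$ of commuting orthogonal projections. The family may have one member, such as ``the pointer is to the left''.

\begin{postulate}{CP 1$''$}
Every vector has a total presence $m(\psi)\in[0,\infty)$, with $m(i\psi)=m(\psi)$ and with $m(\psi)\to0$ as $\|\psi\|\to0$. For each $P\in\mathcal P$, $m(\psi)=m(P\psi)+m(\psi-P\psi)$.
\end{postulate}

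\begin{theorem}\label{t3}
Let $H$ be self-adjoint and bounded below on a Hilbert space of dimension at least two. The multiples of $\|\psi\|^2$ are the only functions that obey CP 1$''$ and are conserved by all $e^{-itH}$ if and only if no bounded operator other than a scalar commutes with $\mathcal P$ and with all $e^{-itH}$.
\end{theorem}

The condition holds, for example, if $H$ has a basis of non-degenerate eigenvectors and the non-zero matrix elements of one $P$ link them into a connected graph.

\section{Basics of Additivity}\label{basics}

The three theorems rest on the fact that a function which is additive in two incompatible ways must be quadratic. The use of finite differences to show this goes back to the Darmois--Skitovich characterization of the normal distribution \cite{klr}. Lemma \ref{l1} gives a form of the argument that needs no regularity and no general position of the two decompositions.

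Let $\D$ be any complex vector space and let $m:\D\to[0,\infty)$ satisfy $m(0)=0$. Put $\Delta_aG(\psi)=G(\psi+a)-G(\psi)$. These operators commute, and
\begin{equation}
\Delta_{a+a'}G(\psi)=\Delta_aG(\psi+a')+\Delta_{a'}G(\psi).
\label{sum}
\end{equation}
Write $a\sim b$ if $\Delta_{\alpha a}\Delta_{\beta b}m$ is a constant function for all complex $\alpha,\beta$. The relation is symmetric. By (\ref{sum}), the vectors related to a given vector form a subspace, and hence so does
\[
\K=\{c\in\D:\ c\sim a\ \text{for all }a\in\D\}.
\]
A \emph{symmetry} is an invertible linear map that preserves $m$. A \emph{cut} is a linear map $P=P^2$ with $m=m\circ P+m\circ P'$, where $P'=1-P$. If $P$ is a cut and $U$ is a symmetry, then $P'$ and $U^{-1}PU$ are cuts.

\begin{lemma}\label{l1}
Every symmetry maps $\K$ onto itself, and every cut maps $\K$ into itself. If $P$ and $Q$ are cuts, then $\K$ contains the range of $[P,Q]$.
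\end{lemma}

\begin{proof}
For a symmetry $U$ we have $(\Delta_{Ua}\Delta_{Ub}m)(U\psi)=(\Delta_a\Delta_bm)(\psi)$, which proves the first claim. For a cut $P$, a shift by $Pa$ leaves $m\circ P'$ unchanged, so
\begin{equation}
\Delta_{Pa}\Delta_bm=\Delta_a\Delta_b(m\circ P).
\label{cut}
\end{equation}
Replacing $b$ by $P'b$ shows that $Pa\sim P'b$ for all $a,b$.

Suppose next that $a\sim b$. The functions $G=\Delta_a\Delta_b(m\circ P)$ and $G'=\Delta_a\Delta_b(m\circ P')$ have a constant sum $g$. Since $G(\psi)=G(P\psi)$ and $G'(P\psi)=G'(0)$, we get $G(\psi)=g-G'(0)$, a constant. The same applies to multiples of $a$ and $b$. By (\ref{cut}),
\begin{equation}
a\sim b\quad\Longrightarrow\quad Pa\sim b\quad\text{for every cut }P.
\label{rule}
\end{equation}
This proves the second claim.

Let $c=P'QP\psi$ and let $\phi$ be arbitrary. Then $c\sim P\phi$, because $c$ is in the range of $P'$. Also $P\psi\sim P'\phi$, and applying (\ref{rule}) with $Q$ and then with $P'$ gives $c\sim P'\phi$. Hence $c\sim\phi$, so $c\in\K$. In the same way $PQP'\psi\in\K$. Finally, $[P,Q]=PQP'-P'QP$.
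\end{proof}

For $a\in\D$ and $c\in\K$, let $2B(a,c)$ be the constant value of $\Delta_a\Delta_cm$. By (\ref{sum}), $B$ is additive in each argument, and therefore bilinear over the rationals. It is symmetric on $\K$, and evaluation at zero gives
\begin{equation}
m(a+c)=m(a)+2B(a,c)+m(c).
\label{expand}
\end{equation}

\begin{lemma}\label{l2}
For $c\in\K$ and $a\in\D$,
\[
m(c)=B(c,c),\qquad B(a,c)^2\le m(a)m(c),\qquad
\big|\sqrt{m(a+c)}-\sqrt{m(c)}\big|\le\sqrt{m(a)}.
\]
In particular, $m$ obeys the parallelogram law on $\K$, and $m(qc)=q^2m(c)$ for rational $q$.
\end{lemma}

\begin{proof}
By (\ref{expand}), $L(c)=m(c)-B(c,c)$ is additive on $\K$. Thus $0\le m(qc)=qL(c)+q^2B(c,c)$ for all rational $q$, which forces $L(c)=0$. The second statement follows from $0\le m(a+qc)=m(a)+2qB(a,c)+q^2m(c)$. Inserting it in (\ref{expand}) gives the third.
\end{proof}

\begin{lemma}\label{l3}
Suppose that $\D$ is a Hilbert space, that $\K$ is dense, and that $m(\psi)\to0$ as $\|\psi\|\to0$. Then $m(\psi)=\mathrm{Re}\langle\psi,A\psi\rangle$ for a bounded real-linear operator $A$ that is symmetric for $\mathrm{Re}\langle\cdot,\cdot\rangle$. It commutes with every unitary symmetry and with every orthogonal projection that is a cut.
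\end{lemma}

\begin{proof}
As $m$ is bounded near zero, rational scaling gives $m(c)\le C\|c\|^2$ on $\K$. By Lemma \ref{l2}, $|B(c,c')|\le C\|c\|\|c'\|$ there. So $B$ is continuous on $\K\times\K$, hence real-bilinear, and it extends to a bounded symmetric form $\mathrm{Re}\langle\cdot,A\,\cdot\rangle$. Given $\psi$, take $c_n\in\K$ with $c_n\to\psi$. The last inequality of Lemma \ref{l2}, with $a=\psi-c_n$, gives $m(\psi)=\lim m(c_n)=\mathrm{Re}\langle\psi,A\psi\rangle$. For a unitary symmetry, polarization gives $U^*AU=A$. For an orthogonal cut, additivity at $Pa+P'b$ gives $\mathrm{Re}\langle Pa,AP'b\rangle=0$, so $AP=PA$.
\end{proof}

\begin{lemma}\label{l4}
Let $H$ be self-adjoint and bounded below, let $P$ be an orthogonal projection, and put $P_t=e^{itH}Pe^{-itH}$. If $[P,P_t]=0$ for all $t$, then $P_t=P$ for all $t$.
\end{lemma}

\begin{proof}
Borchers' theorem \cite{borchers} states that if $H$ is bounded below and conjugation by $e^{itH}$ preserves a von Neumann algebra for all $t$, then the resulting automorphisms are implemented by unitaries in that algebra. The $P_t$ commute with each other, so they generate an abelian algebra of this kind. Its inner automorphisms are trivial.
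\end{proof}

\section{The Presence Distribution}

\subsection{General linear dynamics}

\begin{proof}[Proof of Theorem \ref{t1}]
A measurable function $h$ with $|h|\le1$ is the mean of the two phase factors $f_\pm=\exp i(\arg h\pm\arccos|h|)$. Hence $\D$ is closed under multiplication by bounded functions. CP 1 gives $\mu_\psi(S)=m(1_S\psi)$, so every $1_S$ is a cut. It also shows that $\mu_\psi$ vanishes on null sets, so it has a density $\rho_\psi$.

Multiplication by a phase factor is a symmetry. For $c\in\K$, Lemma \ref{l1} therefore gives $f_\pm c\in\K$ and $hc\in\K$. The parallelogram law gives
\[
m(hc)+m\big(\tfrac12(f_+-f_-)c\big)=\tfrac12m(f_+c)+\tfrac12m(f_-c)=m(c).
\]
Consequently,
\begin{equation}
c\in\K,\ \ |a|\le|c|\quad\Longrightarrow\quad a\in\K,\ \ m(a)\le m(c).
\label{mono}
\end{equation}

Fix $c\in\K$, a state $\psi$ and rationals $0\le q<q'$. If $q|c|\le|\psi|\le q'|c|$ on $S$, two applications of (\ref{mono}) give
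\[
q^2\mu_c(S)\le\mu_\psi(S)\le q'^2\mu_c(S).
\]
Thus $q^2\rho_c\le\rho_\psi\le q'^2\rho_c$ almost everywhere on the set where $q|c|\le|\psi|\le q'|c|$. There are only countably many pairs $q,q'$, so
\[
\rho_\psi=\frac{\rho_c}{|c|^2}\,|\psi|^2\quad\text{almost everywhere on }\{c\ne0\}.
\]
By $\sigma$-finiteness there are $c_1,c_2,\ldots\in\K$ such that every member of $\K$ vanishes outside $Z=\bigcup_n\{c_n\ne0\}$. On $Z$ define $w=\rho_{c_n}/|c_n|^2$, using at each point the first $n$ with $c_n\neq0$. Then $\rho_\psi=w|\psi|^2$ on $Z$ for every state.

If $c\in\D_Z$, then $\Delta_cm(\psi)=\int_Z(|c|^2+2\,\mathrm{Re}\,\bar c\psi)\,w\,dx$ is affine in $\psi$. It follows that $\K=\D_Z$. By Lemma \ref{l1}, $Z$ is isolated. By the same lemma and (\ref{diff}), $Z$ is not null. Connectedness now gives (\ref{square}). The states of zero total presence are those in $\D_{\{w=0\}}$, so the region $\{w=0\}$ is isolated as well. It is null, because $m$ is not identically zero.

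Suppose that $\phi\in L^2(w\,dx)$ is orthogonal to $\D$. A suitable choice of phase factor gives $\int|\phi||\psi|\,w\,dx=0$ for every state $\psi$, and hence $\phi=0$. So $\D$ is dense, and each $U_t$, being an isometry of $\D$ onto itself, extends to a unitary operator.

A second non-zero presence has a weight $w'$, and the sum of the two presences has the weight $w+w'$. On $L^2((w+w')dx)$, the unitary $U_t$ preserves the quadratic form of multiplication by $g=w'/(w+w')$. It therefore commutes with $g$ and with its spectral projections. All the regions $\{g\le\lambda\}$ are thus isolated, and $g$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
As above, $\D_S$ is dense in $L^2(S)$. Hence $S$ is isolated exactly when $1_S$ commutes with all $U_t$. If such an $S$ exists with both $S$ and its complement non-null, then $(1+1_S)|\psi|^2dx$ is a second presence. Otherwise, apply Lemma \ref{l4} to any $1_S\ne0,1$. It shows that the dynamics is diffractive, and Theorem \ref{t1} gives uniqueness.
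\end{proof}

\subsection{Coulomb systems}

This subsection proves Theorem \ref{t2}. It is not known at first that the maps $1_S$ are cuts, since presence might sit on the boundary of a region.

\paragraph{Short steps are nearly free.}
By Hardy's inequality and the Kato--Rellich theorem, $H$ is self-adjoint on the domain of $H_0$. The Kato--Yajima estimate \cite{ky,simon} states that
\[
\int_{\mathbb R}\big\||y|^{-1}e^{it\nabla_y^2}\phi\big\|^2dt\le \mathrm{const}\,\|\phi\|^2,\qquad\phi\in L^2(\mathbb R^3).
\]
After a rotation and a translation of $\mathbb R^{3N}$, a given $y_\nu$ is a constant multiple of the first three coordinates. The free evolution in the other coordinates is unitary and commutes with $|y_\nu|^{-1}$, so the estimate also holds for $|y_\nu|^{-1}e^{-itH_0}$. Duhamel's formula, (\ref{coulomb}) and the Cauchy--Schwarz inequality give
\[
\|(e^{-i\tau H}-e^{-i\tau H_0})\phi\|\le\int_0^\tau\|Ve^{-itH_0}\phi\|\,dt\le(C_0\tau+C_2\sqrt\tau)\|\phi\|.
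\]
Thus (\ref{near}) holds for small $\tau$.

In Steps 1--4, $U$ is any unitary operator on $\HH$ that obeys (\ref{near}) and conserves $m$. Internal components and identical particles are allowed. Put $U^0=e^{-i\tau H_0}$ and $\|U-U^0\|=2\sin(\theta/2)$, so that $0\le\theta<\pi/4$. The map $\chi\mapsto(\|1_S\chi\|,\|1_{S^c}\chi\|)$ sends unit vectors to the unit circle and does not increase distances. Hence, for $\|\phi\|=1$,
\begin{equation}
\big|\arccos\|1_SU\phi\|-\arccos\|1_SU^0\phi\|\big|\le\theta.
\label{angle}
\end{equation}
For $p\in\mathbb R^{3N}$ and either sign of $\tau$, the free evolution satisfies
\begin{equation}
(U^{0*}e^{ip\cdot x}U^0\phi)(x)=e^{i(p\cdot x+\tau|p|^2/2)}\,\phi(x+\tau p).
\label{shift}
\end{equation}
Fix a permutation invariant unit vector $\hat e\in\mathbb R^{3N}$, and put $s=\hat e\cdot x$.

\paragraph{Step 1: Matching.}
\emph{Let $O$ be a bounded open region and $F\subset X$ a finite set. There are disjoint closed regions $S_1,S_2$ that avoid $F$ and have the following property. For each $a\in\HH$ and $j=1,2$ there is an $a_j\in\HH$ such that}
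\begin{equation}
a_j=a\ \text{on }O,\qquad Ua_j=0\ \text{outside }S_j,\qquad\|a_j\|\le\kappa^{-1}\|1_Oa\|,
\label{match}
\end{equation}
\emph{where $\kappa>0$ depends only on $\theta$.}

Choose $k$ with $\tau k$ larger than the diameter of $s(O)$, and let $\phi$ be a unit vector that vanishes outside $O$. By (\ref{shift}), $\langle U^0\phi,e^{inks}U^0\phi\rangle=0$ for every integer $n\ne0$. So $ks$ modulo $2\pi$ is uniformly distributed under $|U^0\phi|^2dx$, a fact familiar from the theory of modular variables \cite{app}.

Fix $\beta$ with $\pi/4<\beta<\pi/2-\theta$. Take two disjoint closed subsets of the circle that avoid the image of $F$ and each fill the fraction $\cos^2\beta<1/2$ of it. Let $S_1,S_2$ be their preimages under $x\mapsto ks$. Then $\|1_{S_j}U^0\phi\|=\cos\beta$, and (\ref{angle}) gives $\|1_{S_j}U\phi\|\ge\kappa$ with $\kappa=\cos(\beta+\theta)$. The operator $T=1_{S_j}U$ from $1_O\HH$ to $1_{S_j}\HH$ therefore has $T^*T\ge\kappa^2$. Its adjoint is $1_OU^*$, so $a_j=U^*T(T^*T)^{-1}1_Oa$ satisfies (\ref{match}).

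\paragraph{Step 2: States of compact support lie in $\K$.}
Finite Borel measures on $X$ are outer regular. So if two states agree on an open set, their presences agree on all its Borel subsets. Suppose that $a$ and $b$ vanish outside disjoint closed sets. The signed measure
\[
\mu_{\psi+a+b}-\mu_{\psi+a}-\mu_{\psi+b}+\mu_\psi
\]
then vanishes on the complement of each of these sets. The two complements cover $X$, so
\begin{equation}
\Delta_a\Delta_bm=0.
\label{apart}
\end{equation}

Let $c$ have compact support inside a bounded open region $O$. By (\ref{apart}), the function $\Delta_cm$ is unchanged when its argument is shifted by a state that vanishes on $O$. Now let $a$ and $b$ be arbitrary, and take $a_1$ and $b_2$ from Step 1. Then
\[
\Delta_a\Delta_b\Delta_cm=\Delta_{a_1}\Delta_{b_2}\Delta_cm.
\]
Conservation gives $(\Delta_{a_1}\Delta_{b_2}m)(\psi)=(\Delta_{Ua_1}\Delta_{Ub_2}m)(U\psi)$, which is zero by (\ref{apart}). As $b$ was arbitrary, $\Delta_a\Delta_cm$ is constant. Hence $c\in\K$.

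\paragraph{Step 3: An automatic bound.}
\emph{There is a constant $C$ such that}
\begin{equation}
\mu_\psi(S)\le C\|1_S\psi\|^2\quad\text{for all }\psi\text{ and }S.
\label{bound}
\end{equation}
The first part of the argument follows the method of Bade and Curtis \cite{bc}. For $x\in X$ put
\[
\gamma(x)=\inf_{O\ni x}\ \sup\{m(c)/\|c\|^2:\ 0\ne c\in1_O\HH\},
\]
where $O$ runs over bounded open neighbourhoods. We claim that $F=\{\gamma\ge C\}$ is finite for some $C$.

If not, there are distinct points $x_n$ with $\gamma(x_n)>4^n$. After passing to a subsequence, they have pairwise disjoint open neighbourhoods $O_n$. Choose $c_n$ of compact support in $O_n$ with $m(c_n)>4^n\|c_n\|^2$. By Step 2 and Lemma \ref{l2}, we may rescale by rational factors so that $2^{-n}\le\|c_n\|\le2^{1-n}$. Then $\psi=\sum_nc_n$ is in $\HH$, and $\mu_\psi(O_n)=\mu_{c_n}(O_n)=m(c_n)>1$ for every $n$. This contradicts the finiteness of $\mu_\psi$ and proves the claim.

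Each point outside $F$ has a neighbourhood whose open subsets $O$ all satisfy
\[
\mu_\psi(O)=\mu_{1_O\psi}(O)\le m(1_O\psi)\le C\|1_O\psi\|^2.
\]
Outer regularity and a countable covering give (\ref{bound}) for $S\subset X\setminus F$.

It remains to exclude presence on $F$. Take a bounded open $O\supset F$, and let $\psi_1$ match $\psi$ as in Step 1. The state $U\psi_1$ vanishes near $F$, so it has no presence on $F$. Therefore
\[
\mu_\psi(F)\le\mu_{\psi_1}(O)\le m(\psi_1)=m(U\psi_1)\le C\kappa^{-2}\|1_O\psi\|^2.
\]
Shrinking $O$ to $F$ gives $\mu_\psi(F)=0$, and (\ref{bound}) follows.

\paragraph{Step 4: The presence is a Hermitian form.}
By Steps 2 and 3, Lemma \ref{l3} applies, and $m(\psi)=\mathrm{Re}\langle\psi,A\psi\rangle$. For open $O$, (\ref{bound}) shows that $1_O\psi$ has no presence outside $O$, so $\mu_\psi(O)=m(1_O\psi)$. Approximation from outside, with (\ref{bound}) and the continuity of $m$, extends this to all regions. Every $1_S$ is thus a cut, and $A$ commutes with all $1_S$ and with $U$.

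Write $A=W+Y$, where $W=\frac12(A-iAi)$ is linear and $Y=\frac12(A+iAi)$ is antilinear. Both parts commute with all $1_S$ and with $U$. Approximation by simple functions gives $Ye^{iks}=e^{-iks}Y$. With $E=\{s<0\}$, we get
\[
1_EUe^{-iks}Y\phi=Y1_EUe^{iks}\phi.
\]
By (\ref{shift}) with $\tau$ reversed, $|U^0e^{\pm iks}\chi|$ is $|U^0\chi|$ translated by $\pm\tau k\hat e$. As $k\to+\infty$, therefore, $\|1_EU^0e^{-iks}\chi\|\to\|\chi\|$ and $\|1_EU^0e^{iks}\chi\|\to0$ for every $\chi$. Taking norms in the last display and using (\ref{angle}) gives
\[
\cos\theta\,\|Y\phi\|\le\sin\theta\,\|Y\|\,\|\phi\|.
\]
Since $\tan\theta<1$, it follows that $Y=0$.

Restriction to a fundamental domain of the permutations identifies $\HH$ with the $\mathbb C^r$-valued $L^2$ space on that domain. A bounded linear operator that commutes with all indicator functions there is multiplication by a bounded matrix function. Extending this function by the exchange symmetry gives (\ref{matrix}), so far with a matrix $W(x)\ge0$ that may depend on $x$.

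\paragraph{Step 5: Proof of (a).}
Here $W$ commutes with all $e^{-itH}$. So it preserves the domain of $H$ and commutes there with $H$. It then also commutes with $[H,f]$ for every permutation invariant $f\in C_c^\infty$.

Let $\Omega\subset\mathbb R^{3N}$ be the set where no two identical particles coincide. It is open, connected and of full measure, since the excluded subspaces have codimension three. Each of its points lies in a ball $J$ whose closure is disjoint from its other images under the permutations. Given $\xi\in\mathbb C^r$ and a coordinate $x_l$, choose a smooth compactly supported $\psi\in\HH$ equal to $\xi$ on $J$, and an $f$ as above equal to $x_l$ on $J$. On $J$, the commutator $[H,f]$ acts as $-\partial_l$. The identity $[H,f]W\psi=W[H,f]\psi$ thus gives $\partial_l(W\xi)=0$ on $J$. Hence $W$ is constant on $\Omega$. Finally, $HW\psi=WH\psi$ reduces on $J$ to $VW\xi=WV\xi$.

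\paragraph{Step 6: Proof of (b).}
Now $W$ is a scalar function on $\mathbb R^{3N}$ that commutes with $U$. If it is not constant, there is a set $S=\{W\le\lambda\}$ such that $S$ and $S^c$ are non-null and $1_S$ commutes with $U$. By Fubini's theorem, $S\cap(S^c+\tau p)$ is non-null for some $p$. Let $\phi$ be a unit vector that vanishes outside this set, and put $\phi'=U^{0*}e^{ip\cdot x}U^0\phi$. By (\ref{shift}), $\phi'$ vanishes on $S$. Thus
\[
\|1_SU\phi\|=1,\qquad\|1_SU\phi'\|=0,\qquad\|1_SU^0\phi\|=\|1_SU^0\phi'\|.
\]
Then (\ref{angle}) gives $\pi/2\le2\theta$, a contradiction.

To see that the constant is sharp, choose $k$ with $\tau k^2=\pi$. Put $u=\mathrm{sgn}\sin ks$ and $v=U^0uU^{0*}$. The operator $z=U^0e^{iks}U^{0*}$ is a phase factor times a translation of $s$ by $\pi/k$, so $uzu=-z$. Since $v=\mathrm{sgn}\,\mathrm{Im}\,z$, the self-adjoint unitaries $u$ and $v$ anticommute. Hence $R=(1+uv)/\sqrt2$ is unitary, with
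\[
Rv=uR,\qquad(R-1)^*(R-1)=2-\sqrt2.
\]
The operator $U=RU^0$ lies at distance exactly $\sqrt{2-\sqrt2}$ from $U^0$ and commutes with $u$. It conserves the total of $(2+u)|\psi|^2dx$, which obeys CP 1$'$. This completes the proof of Theorem \ref{t2}. \qed

\subsection{Coarse partitions}

\begin{proof}[Proof of Theorem \ref{t3}]
If a non-scalar operator commutes with $\mathcal P$ and the dynamics, so does some projection $\Pi\ne0,1$. Then $\|\psi\|^2+\|\Pi\psi\|^2$ is a second solution.

Conversely, suppose that only scalars commute with them. An abelian family cannot be irreducible in dimension two or more, so some $P\in\mathcal P$ fails to commute with the dynamics. By Lemma \ref{l4}, $[P,P_t]\ne0$ for some $t$. Additivity gives $m(0)=0$, so Lemma \ref{l1} applies. It shows that $\K$ is non-zero and invariant under $\mathcal P$ and the dynamics. Irreducibility makes $\K$ dense. The operator $A$ of Lemma \ref{l3} commutes with multiplication by $i$, with $\mathcal P$ and with the dynamics. It is therefore a scalar.
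\end{proof}

\section{The Born Rule}

\subsection{Single and repeated measurements}

Once the presence is fixed, the analysis of measurements proceeds as in \cite{everett,arve}. Normalize the total presence to one. Let the initial state of the system and the apparatus be $\Psi=\sum_bc_b\Phi_b$, with orthonormal $\Phi_b$. Suppose that the time development $U$ takes $\Phi_b$ into a region $S_b$ where the result $b$ is recorded, up to an error $\epsilon_b=\|(1-1_{S_b})U\Phi_b\|$. The regions $S_b$ are disjoint, so
\[
\|1_{S_b}U\Psi-c_bU\Phi_b\|\le\sum_{b'}|c_{b'}|\epsilon_{b'}\le\Big(\sum_{b'}\epsilon_{b'}^2\Big)^{1/2}=:\epsilon.
\]
The presence $\rho_b=\|1_{S_b}U\Psi\|^2$ of the result $b$ therefore satisfies
\begin{equation}
\big|\sqrt{\rho_b}-|c_b|\big|\le\epsilon,
\end{equation}
and $\rho_b=|c_b|^2$ for an ideal measurement. After $n$ independent ideal repetitions, the presence of a sequence of results is the product of these numbers. By Chebyshev's inequality, the records in which the frequency of $b$ differs from $|c_b|^2$ by more than $\delta$ have total presence at most $1/(4n\delta^2)$. These are the quantitative inputs to Arve's arguments about inference and decisions. They now hold without the square having been postulated.

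\subsection{Criticism and responses}

\begin{enumerate}
\item C: The square may be hidden in CP 1.

R: On $L^2$, CP 1 admits $|\psi|^4/(1+|\psi|^2)$. On a finite set it admits the counting of non-zero branches. It also admits weights that favour certain configurations, like Albert's \cite{albert}. The first example is even conserved by the translations of the line, which are connected but not diffractive. Diffraction is thus essential.

\item C: Only relative presence matters, so CP 2 asks too much.

R: In Theorems \ref{t2} and \ref{t3} it suffices that ratios are conserved, that is, $m\circ U=\lambda m$ with $\lambda>0$ independent of the state. Such a $U$ still preserves $\K$ and takes cuts to cuts, and Steps 2 and 3 only acquire a constant factor. Then $U^*AU=\lambda A$, and comparing norms gives $\lambda=1$ unless $m=0$.

\item C: Exact locality may be unnecessary.

R: For a free particle, the integral of $|\psi(x)+\psi(x+h)|^2$ is conserved for every $h$. Uniqueness thus fails if the density may have a non-zero range, however short.

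\item C: The three versions of the first postulate should be merged into a weaker one.

R: The obvious weakenings fail. On the finite-energy states of a free particle, $|\nabla\psi|^2$ has a conserved integral and the locality of CP 1$'$. (Gradient terms in a presence density are considered in \cite{wy}.) So Theorem \ref{t2} fails if presence is required only on that smaller space of states. Continuity at zero is also needed in Theorem \ref{t3}. Let $H$ be multiplication by $x$ on $L^2[0,1]$, and let $P$ project on the constants. This pair is irreducible. The function that is $0$ on essentially bounded states and $1$ on all others meets every remaining condition.

\item C: A measure is not yet a probability \cite{albert,ab}, and its additivity is an assumption \cite{zhang}.

R: Both points stand. Additivity over regions is part of what is meant here by a distribution. The theorems determine that distribution, and they do not settle whether an agent must be guided by it. They do apply to an agent's own weights. If those obey the postulates, they are the Born weights already for a single measurement.
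\end{enumerate}

\section{Conclusions and Final Remarks}

Arve's first postulate makes two claims: that a system is distributed over configuration space, and that the distribution is $|\psi|^2$. For a connected and diffractive linear dynamics, the second follows from the first once the distribution depends locally on the modulus and its total is conserved. The Hilbert norm is then the square root of the only conserved presence, and unitarity is a consequence. No operation on branches is needed beyond the given time development.

For Coulomb systems, the independence of phases and gradients is derived as well. It is left open whether CP 1$'$ suffices for all Schr\"odinger operators, including those with confining potentials or walls. Under CP 1 those cases are covered by Corollary \ref{c1}, which decides uniqueness for every Hamiltonian that is bounded below.

\end{document}
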